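# Multirate Push-Pull Method Removes the Slowest-Agent Bottleneck in Distributed Learning on Heterogeneous Data

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the time that $n$ agents need to minimize the average of their $L$-smooth local cost functions when agent $i$ spends time $\tau_i$ on each stochastic gradient. The best known guarantees multiply the number of sequential steps by $\max_i\tau_i$. We propose "Multirate Push-Pull" (MRPP), in which one spanning tree distributes the iterates and a second maintains an exact sum of terms that each agent refreshes at its own pace. For convex objectives, MRPP replaces $\max_i\tau_i$ by the root mean square of the $\tau_i$, apart from an additive start-up cost. A lower bound for zero-respecting methods shows that its time complexity is optimal up to a universal constant. For nonconvex objectives, MRPP improves both leading terms of the known complexity, each by a factor of up to order $n$, and is optimal up to $O(\log^2 n)$.

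## 1 Introduction

Consider agents $\mathcal N=\{1,\dots,n\}$ that jointly solve

$$\min_{x\in\mathbb R^d} f(x)=\frac1n\sum_{i=1}^n f_i(x),\tag{1}$$

where only agent $i$ can query stochastic gradients of $f_i$. We assume no similarity among the $f_i$. The agents also differ in speed: one query takes agent $i$ time $\tau_i$. We ask for the least wall-clock time in which (1) can be solved to a given accuracy.

A slow agent cannot be left out, because its function is part of the objective. The usual remedy is to wait for it at every step. Scaman et al. [1] name this dependence on the slowest machine as a limitation of distributed accelerated gradient descent. Tyurin and Richtárik [2] proved that it is unavoidable for nonconvex problems when only the average $f$ is assumed $L$-smooth. That class allows a single $f_i$ to have curvature $nL$.

Most distributed methods, however, are analyzed under the condition that *every* $f_i$ is $L$-smooth. A straggler then carries curvature at most $L/n$ in (1), so its gradient becomes outdated slowly. To our knowledge, the optimal time complexity under this standard condition has remained open.

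Our starting point is the B-ary Tree Push-Pull (BTPP) method of You and Pu [3]. BTPP sends iterates down one tree and gradient increments up another, using only the weights $0$ and $1$. Its root never waits. It steps along an exact sum of all local gradients, in which each layer of the tree has its own delay. We keep this mechanism, form the layers according to speed, and choose their delays deliberately. The resulting complexity is expressed through the power means

$$M_\alpha=\Big(\frac1n\sum_{i=1}^n\tau_i^\alpha\Big)^{1/\alpha},\qquad M_\infty=\max_i\tau_i,$$

which satisfy $M_{1/2}\le M_1\le M_2\le M_\infty\le\sqrt n\,M_2$.

### 1.1 Related Works

**Time Complexity.** The fixed computation model used here is due to [2], where Malenia SGD is shown to be optimal when only $f$ is smooth. Using its minibatches in Lan's accelerated method [4] gives the convex baseline in Table 1. Ringleader ASGD [5] attains the same dependence on the $\tau_i$ asynchronously. Extensions cover networks [6], varying speeds [7] and limited bandwidth [8].

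**Delayed Gradients.** Asynchronous SGD has guarantees that avoid the largest delay [9, 10], but on heterogeneous data they require bounded gradient dissimilarity. Incremental aggregated gradient methods [11, 12] need no such condition and are usually analyzed through the largest delay. The average delay enters some terms of the bounds in [13]. Our nonconvex rule is a method of this type with agent-dependent batch sizes.

**Push-Pull and Acceleration.** Push-Pull was introduced in [14, 15]. The tree construction of [3] was extended to general graphs in [16], where average distances to the root enter the rate. Our accelerated rule averages proposals from the agents, as the unaccelerated method of [17] does. Each layer uses the standard inequality for Nesterov's method [4, 18]. Accelerated gradient sliding [19] queries two summands at different rates through nested loops, whereas our layers run concurrently and their number does not affect the constants. Our gradient estimator uses a control variate in the style of SAGA [20].

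| Objective | Method | Time, up to constants |
|---|---|---|
| Convex | Accelerated minibatch [2, 4] | $M_\infty\sqrt{\frac{LR^2}{\epsilon}}+M_1\frac{\sigma^2R^2}{n\epsilon^2}$ |
| Convex | **MRPP and lower bound** | $M_\infty+M_2\sqrt{\frac{LR^2}{\epsilon}}+M_1\frac{\sigma^2R^2}{n\epsilon^2}$ |
| Nonconvex | Malenia SGD [2], Ringleader ASGD [5] | $M_\infty\frac{L\Delta}{\epsilon^2}+M_1\frac{L\Delta\sigma^2}{n\epsilon^4}$ |
| Nonconvex | **MRPP; lower bound within $O(\log^2n)$** | $M_\infty+M_1\frac{\sigma^2}{n\epsilon^2}+M_1\frac{L\Delta}{\epsilon^2}+M_{1/2}\frac{L\Delta\sigma^2}{n\epsilon^4}$ |

*Table 1: Guarantees when every $f_i$ is $L$-smooth. The symbols are defined in Section 1.3. The earlier bounds also hold under weaker smoothness conditions.*

### 1.2 Main Contribution

- We determine the time complexity of smooth convex stochastic optimization up to a universal constant, for every profile of speeds. The accelerated term depends on $M_2$, which can be $\sqrt n$ times smaller than $M_\infty$. The strongly convex case is settled whenever the condition number is at least $\max\{2,n\}$.
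- For nonconvex objectives, we replace $M_\infty$ by $M_1$ in the deterministic term and $M_1$ by $M_{1/2}$ in the leading stochastic term. The lower bounds match these terms up to factors $O(\log n)$ and $O(\log^2n)$, respectively.
- MRPP runs on any strongly connected network and sends at most one vector per tree edge per unit of time.

### 1.3 Notation and Preliminaries

Time is counted in ticks, and the $\tau_i$ are known positive integers. Rounding covers real-valued times at the cost of a factor of two. In the *standard model* [2], communication is instantaneous and each agent works on one query at a time.

**Assumption 1.1.** Each query uses an independent seed $\xi$ and returns $g_i(x;\xi)$ with $\mathbb E g_i(x;\xi)=\nabla f_i(x)$ and $\mathbb E\|g_i(x;\xi)-\nabla f_i(x)\|^2\le\sigma^2$.

**Assumption 1.2.** Each $\nabla f_i$ is $L$-Lipschitz.

**Assumption 1.3.** Each $f_i$ is convex, and $f$ has a minimizer $x^*$ with $\|x^{(0)}-x^*\|\le R$, where $x^{(0)}$ is the initial point.

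Let $f^*=\inf f$. In the nonconvex case, $f(x^{(0)})-f^*\le\Delta$ and the target is $\mathbb E\|\nabla f(\hat x)\|^2\le\epsilon^2$. In the convex case, the target is $\mathbb E f(\hat x)-f^*\le\epsilon$. If $f$ is $\mu$-strongly convex, we write $\kappa=L/\mu$.

As in [2], the lower bounds concern *zero-respecting* methods. Such a method starts at $x^{(0)}=0$. Its queries and output use only coordinates that are nonzero in some gradient already returned. It may be randomized and may abort computations. MRPP belongs to this class when started at $0$.

### 1.4 Organization of the Paper

Section 2 gives the method and the main results, and Section 3 states the key lemmas. Section 4 evaluates the bounds on examples, and Section 5 concludes. The appendices contain all proofs.

## 2 Multirate Push-Pull Method

### 2.1 Communication Graphs

Let the network be a strongly connected directed graph with nonnegative integer edge latencies. Fix a root and two spanning trees. The pull tree $\mathcal G_{\mathcal R}$ points away from the root, and the push tree $\mathcal G_{\mathcal C}$ points toward it.

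Let $r_i$ and $c_i$ be the latencies between the root and agent $i$ along these trees, and let $h_i\ge1$ be the agent's computation time. We set $\tau_i=h_i+r_i+c_i$. Our upper bounds hold with this definition. The standard model is the case $r_i=c_i=0$.

### 2.2 Algorithm

Agent $i$ has an integer period $p_i$ and a batch size $b_i\ge1$ with $b_i\tau_i\le p_i$. Its $k$-th *epoch* consists of the ticks $(k-1)p_i<t\le kp_i$. The root produces iterates $z_1,\dots,z_T$, and we put $z_t=x^{(0)}$ for $t\le0$. The run starts at time $-\max_ip_i$.

> **Algorithm 1: Multirate Push-Pull (MRPP)**
>
> Set $Y_0=0$ and $m_{i,0}=0$. The following steps run concurrently.
>
> 1. **Pull.** The root sends each $z_t$ down $\mathcal G_{\mathcal R}$.
> 2. **Compute.** For epoch $k$, agent $i$ forms a query point from the iterates $z_s$ with $s\le(k-2)p_i$. It computes $b_i$ stochastic gradients there and prepares a message $m_{i,t}$ for each tick $t$ of the epoch.
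> 3. **Push.** At time $t-c_i$, agent $i$ adds $(m_{i,t}-m_{i,t-1})/n$ to the vectors just received in $\mathcal G_{\mathcal C}$ and forwards their sum.
> 4. **Update.** At time $t$, the root adds the incoming sum to $Y_{t-1}$ to obtain $Y_t$, and computes $z_t$.

The push step is the tracker of [3], with messages in place of gradients. We use two rules for the messages and the update.

**Gradient rule.** The query point for epoch $k$ is $z_{(k-2)p_i}$. Throughout the epoch, $m_{i,t}$ is the mean of the $b_i$ samples. The root sets $z_t=z_{t-1}-\gamma Y_t$. The output $\hat x$ is drawn uniformly from $z_0,\dots,z_{T-1}$.

**Accelerated rule.** Put $Q=M_2^2/M_1$. Let $p_i$ be the least power of two satisfying

$$p_i\ge2\max\{\tau_i,\sqrt{\tau_iQ}\},\qquad\text{and let } b_i=\lfloor p_i/\tau_i\rfloor.\tag{2}$$

The horizon $T$ is a multiple of $\max_ip_i$. The agents with period $P$ form the *layer* $\mathcal N_P$, of relative size $\pi_P=|\mathcal N_P|/n$. Sums over $P$ range over nonempty layers. Let $I_{P,k}$ be the layer's $k$-th epoch, and define

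$$w_t=2t-1,\qquad a_{P,k}=\sum_{t\in I_{P,k}}w_t=(2k-1)P^2,\qquad \bar z_{P,k}=\frac1{a_{P,k}}\sum_{t\in I_{P,k}}w_tz_t,$$

with $\bar z_{P,0}=\bar z_{P,-1}=z_0$. In any expression containing both $P$ and $t$, the index $k$ means $\lceil t/P\rceil$. The layer's query point is

$$y_{P,k}=\frac1{k^2}\Big(\sum_{e=1}^{k-2}(2e-1)\bar z_{P,e}+\sum_{e=\max\{1,k-1\}}^{k}(2e-1)\bar z_{P,e-2}\Big).\tag{3}$$

It predicts the weighted average of the iterates at the end of epoch $k$.

Agent $i$ designates its first sample $g_i^0$ as the *base* and the other $b_i-1$ samples as *spares*. At each tick it tosses an independent coin with success probability $q_i=1/(6\tau_i)$ and sets

$$\hat g_{i,t}=\begin{cases}g_i^0+(g_i'-g_i^0)/q_i,&\text{on success, using the next unused spare }g_i',\\ g_i^0,&\text{on failure, or if no spare remains.}\end{cases}$$

Write $G_t=\frac1n\sum_i\hat g_{i,t}$. The root's iterate is the solution of

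$$G_t+\sum_P\frac{\beta_P}{a_{P,k}}(z_t-\bar z_{P,k-2})+\frac{\beta_0}{w_t}(z_t-z_{t-1})=0.\tag{4}$$

To implement (4), agent $i\in\mathcal N_P$ sends $m_{i,t}=\hat g_{i,t}-\frac{\beta_P}{\pi_Pa_{P,k}}\bar z_{P,k-2}$, and the root computes

$$z_t=\frac{\beta_0z_{t-1}/w_t-Y_t}{\beta_0/w_t+\sum_P\beta_P/a_{P,k}}.$$

The output is $\hat x=T^{-2}\sum_{t=1}^Tw_tz_t$. The parameters are

$$\rho=\frac{\sigma T^{3/2}}{R\sqrt n},\quad v_P=\frac1{nP}\sum_{i\in\mathcal N_P}\tau_i^2,\quad \beta_0=4\rho\sqrt{M_1},\quad\theta_P=11\rho\sqrt{v_P},\quad\beta_P=16L\pi_PP^2+\theta_P.\tag{5}$$

### 2.3 Main Results

**Theorem 2.1 (Nonconvex objectives).** *Let Assumptions 1.1 and 1.2 hold, and put $\nu=8\sigma^2/(n\epsilon^2)$. Run the gradient rule with*

$$b_i=\max\Big\{1,\Big\lceil\nu\min\big\{\sqrt{M_{1/2}/\tau_i},\,M_1/\tau_i\big\}\Big\rceil\Big\},\qquad p_i=b_i\tau_i,\qquad \bar p=\frac1n\sum_ip_i,$$

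*stepsize $\gamma=1/(4L\bar p)$, and $T=\lceil16L\Delta\bar p/\epsilon^2\rceil$. Then $\mathbb E\|\nabla f(\hat x)\|^2\le\epsilon^2$, and the running time is at most*

$$1+M_\infty+\nu M_1+\frac{16L\Delta}{\epsilon^2}\big(M_1+\nu M_{1/2}\big).$$

**Theorem 2.2 (Convex objectives).** *Let Assumptions 1.1–1.3 hold. The accelerated rule runs for at most $T+4M_\infty$ ticks and satisfies*

$$\mathbb Ef(\hat x)-f^*\le\frac{512LR^2M_2^2}{T^2}+158\,\sigma R\sqrt{\frac{M_1}{nT}}.$$

*It therefore reaches accuracy $\epsilon$ in time*

$$O\Big(M_\infty+M_2\sqrt{\frac{LR^2}{\epsilon}}+M_1\frac{\sigma^2R^2}{n\epsilon^2}\Big).\tag{6}$$

**Corollary 2.3.** *If in addition $f$ is $\mu$-strongly convex and $\epsilon\le\mu R^2/16$, restarting the accelerated rule reaches accuracy $\epsilon$ in time*

$$O\Big((M_\infty+M_2\sqrt\kappa)\log\frac{\mu R^2}{\epsilon}+M_1\frac{\sigma^2}{n\mu\epsilon}\Big).$$

For the lower bounds, order the times as $\tau_{(1)}\ge\dots\ge\tau_{(n)}$ and put $W_\alpha=\max_k(k/n)^{1/\alpha}\tau_{(k)}$.

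**Theorem 2.4 (Lower bounds).** *In the standard model, suppose that a zero-respecting method meets the target by an integer deadline $T$ on every instance of the relevant class, in every dimension. There is a universal $c>0$ for which the following hold.*

*(a) In the convex class, if $\epsilon\le LR^2/16$, then*

$$T\ge c\Big(M_\infty+M_2\sqrt{\frac{LR^2}{\epsilon}}+M_1\frac{\sigma^2R^2}{n\epsilon^2}\Big).$$

*(b) In the strongly convex class, if $\kappa\ge2$ and $\epsilon\le\mu R^2/16$, then*

$$T\ge c\Big(M_\infty+M_2\sqrt\kappa\log\frac{\mu R^2}{\epsilon}+M_1\frac{\sigma^2}{n\mu\epsilon}\Big).$$

*(c) In the nonconvex class, if $\epsilon^2\le L\Delta/5$, then*

$$T\ge c\Big(M_\infty+M_1\frac{\sigma^2}{n\epsilon^2}+W_1\frac{L\Delta}{\epsilon^2}+W_{1/2}\frac{L\Delta\sigma^2}{n\epsilon^4}\Big).$$

**Remark 2.5.** Part (a) matches (6) for all $\tau_1,\dots,\tau_n$. Part (b) matches Corollary 2.3 whenever $M_\infty\le M_2\sqrt\kappa$, in particular when $\kappa\ge n$. Since

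$$M_\alpha^\alpha=\sum_{k=1}^n\frac1k\cdot\frac kn\tau_{(k)}^\alpha\le(1+\ln n)W_\alpha^\alpha,$$

part (c) matches Theorem 2.1 within $O((1+\ln n)^2)$. We do not close this logarithmic gap.

## 3 Analysis of Multirate Push-Pull

The analysis rests on the exactness of the tracker.

**Lemma 3.1.** *Every message is ready when it is due, and $Y_t=\frac1n\sum_im_{i,t}$ for $1\le t\le T$.*

Under the gradient rule, the error due to delay is a convolution of past steps with a kernel of mass proportional to $\bar p$. The stepsize thus depends on the mean period.

**Lemma 3.2.** *Let Assumptions 1.1 and 1.2 hold. For any periods and batch sizes, the gradient rule with $\gamma=1/(4L\bar p)$ satisfies*

$$\frac1T\sum_{t=0}^{T-1}\mathbb E\|\nabla f(z_t)\|^2\le\frac{8L\Delta\bar p}{T}+\frac{2\sigma^2}{n^2}\sum_i\frac1{b_i}.$$

The remaining lemmas concern the accelerated rule under Assumptions 1.1–1.3. We measure the movement of the iterates separately on each time scale:

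$$D_0=\sum_{t=1}^T\|z_t-z_{t-1}\|^2,\qquad D_P=\sum_{t=1}^T\frac{w_t}{a_{P,k}}\|z_t-\bar z_{P,k-2}\|^2.$$

Each layer sees an accelerated method with $T/P$ steps, and all layers share the same final point.

**Lemma 3.3.** *For every $i\in\mathcal N_P$,*

$$T^2\big(f_i(\hat x)-f_i(x^*)\big)\le\sum_{t=1}^Tw_t\langle\nabla f_i(y_{P,k}),z_t-x^*\rangle+8LP^2D_P.$$

The term of layer $P$ in (4) produces a negative multiple of $D_P$, which pays for that layer's delay.

**Lemma 3.4.** *The iterates defined by (4) satisfy*

$$\sum_{t=1}^Tw_t\langle G_t,z_t-x^*\rangle\le\Big(\frac{\beta_0}2+\sum_P\beta_P\Big)\|z_0-x^*\|^2-\frac{\beta_0}2D_0-\sum_P\frac{\beta_P}2D_P.$$

A sample held for a whole epoch becomes correlated with the iterates. The spares remove this correlation until they run out.

**Lemma 3.5.** *There is a decomposition*

$$G_t=\frac1n\sum_P\sum_{i\in\mathcal N_P}\nabla f_i(y_{P,k})+\zeta_t+\sum_P\omega_{P,t}$$

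*such that $\mathbb E\langle\zeta_t,z_{t-1}-x^*\rangle=0$, $\ \mathbb E\langle\omega_{P,t},\bar z_{P,k-2}-x^*\rangle=0$, and*

$$\mathbb E\|\zeta_t\|^2\le\frac{12\sigma^2M_1}{n},\qquad\mathbb E\|\omega_{P,t}\|^2\le\frac{180\sigma^2v_P}{nP}.$$

The periods (2) make the remaining costs summable over the layers.

**Lemma 3.6.** *We have $\max_ip_i<4M_\infty$, $\ \sum_P\pi_PP^2\le32M_2^2$, and $\sum_P\sqrt{v_P}\le7\sqrt{M_1}$.*

The convex lower bounds adapt Nesterov's chain [18]. Agent $i$ couples coordinates that are $\tau_i$ positions apart. Every agent then reveals coordinates at speed at most one, while contributing stiffness proportional to $\tau_i^2$.

## 4 Examples

Table 2 evaluates the power means for three profiles. These values are analytical; we report no experiments.

| Profile | $M_{1/2}$ | $M_1$ | $M_2$ | $M_\infty$ |
|---|---|---|---|---|
| $\tau_{(1)}=n^2$, all others equal to $1$ | $1$ | $n$ | $n^{3/2}$ | $n^2$ |
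| $\tau_{(k)}=\lceil(n/k)^{1/4}\rceil$ | $1$ | $1$ | $1$ | $n^{1/4}$ |
| $\tau_{(k)}=\lceil(n/k)^{3/2}\rceil$ | $1$ | $n^{1/2}$ | $n$ | $n^{3/2}$ |

*Table 2: Orders of magnitude of the power means.*

In the first profile, MRPP gains a factor of order $n$ in both leading nonconvex terms, and of order $\sqrt n$ in the accelerated term. In the second, the stragglers affect only the additive start-up cost. In all three, $W_1$ and $W_{1/2}$ have the same orders as $M_1$ and $M_{1/2}$, so the nonconvex bound is also tight up to constants.

## 5 Conclusions

When every local function is smooth, a method need not wait for the slowest agent at each step. MRPP attains the optimal convex time complexity and comes within logarithmic factors of the optimal nonconvex one. It requires known upper bounds on the agents' times, and the lower bounds cover zero-respecting methods in high dimension. Unknown or varying speeds, and the exact nonconvex complexity, remain open.

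## Appendix A Convergence Analysis of MRPP

All iterates have finite second moments, by induction on $t$ and Assumptions 1.1 and 1.2.

### A.1 Properties of the Trees and Periods

**Proof of Lemma 3.1.** Agent $i$ can form its query point for epoch $k$ at time $(k-2)p_i+r_i$. Since $r_i+b_ih_i+c_i\le b_i\tau_i\le p_i$, its batch is complete by time $(k-1)p_i-c_i$. This precedes both the first message of the epoch and the start of the next batch.

An increment injected at time $t-c_i$ follows the unique path to the root and arrives exactly once, at time $t$. Hence $Y_t-Y_{t-1}=\frac1n\sum_i(m_{i,t}-m_{i,t-1})$, and the sum telescopes. ∎

**Proof of Lemma 3.6.** We have $Q\le M_\infty$ and $p_i<4\max\{\tau_i,\sqrt{\tau_iQ}\}$. Thus $p_i<4M_\infty$, and

$$\frac1n\sum_ip_i^2\le16(M_2^2+QM_1)=32M_2^2.$$

By definition, $v_P\le M_2^2/P=M_1Q/P$. For $i\in\mathcal N_P$, (2) gives $\tau_i\le P^2/(4Q)$, so also $v_P\le M_1P/Q$. Summing separately over the powers of two below and above $Q$ gives

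$$\sum_P\sqrt{v_P}\le\frac{2\sqrt{M_1}}{1-2^{-1/2}}\le7\sqrt{M_1}.\qquad∎$$

### A.2 Proofs of Key Lemmas

**Proof of Lemma 3.2.** Let $y_i(t)$ be the query point behind $m_{i,t}$, and put $\varepsilon_{i,t}=m_{i,t}-\nabla f_i(y_i(t))$.

Fix $t$ and $i\ne j$, and suppose that agent $i$'s current epoch began no earlier than agent $j$'s. The seeds of agent $i$'s batch do not influence any iterate before that epoch. They are therefore independent of the two query points and agent $j$'s seeds, taken jointly. It follows that $\mathbb E\langle\varepsilon_{i,t},\varepsilon_{j,t}\rangle=0$. With $\varepsilon_t=\frac1n\sum_i\varepsilon_{i,t}$,

$$\mathbb E\|\varepsilon_t\|^2\le\frac{\sigma^2}{n^2}\sum_i\frac1{b_i}.$$

Set $Y_s=0$ for $s\le0$, and let $u_s=\frac1n|\{i:2p_i\ge s\}|$, so that $\sum_{s\ge1}u_s=2\bar p$. The point $y_i(t)$ is at most $2p_i$ steps older than $z_{t-1}$. Thus

$$e_t:=\Big\|\frac1n\sum_i\nabla f_i(y_i(t))-\nabla f(z_{t-1})\Big\|\le\gamma L\sum_{s\ge1}u_s\|Y_{t-s}\|.$$

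By Cauchy–Schwarz,

$$\sum_{t=1}^Te_t^2\le(2\gamma L\bar p)^2\sum_{t=1}^T\|Y_t\|^2=\frac14\sum_{t=1}^T\|Y_t\|^2.$$

Smoothness gives

$$f(z_t)\le f(z_{t-1})-\frac\gamma2\|\nabla f(z_{t-1})\|^2-\frac\gamma2(1-\gamma L)\|Y_t\|^2+\frac\gamma2\|Y_t-\nabla f(z_{t-1})\|^2.$$

By Lemma 3.1, the last term is at most $\gamma e_t^2+\gamma\|\varepsilon_t\|^2$. Sum over $t$. Since $\gamma L\le1/4$, the total coefficient of $\sum_t\|Y_t\|^2$ is at most $-3\gamma/8+\gamma/4<0$. Taking expectations and dividing by $\gamma T/2$ proves the lemma. ∎

**Proof of Lemma 3.3.** We omit the index $P$ from $\bar z$ and $y$. Put $\delta_k=\bar z_k-\bar z_{k-2}$ for $k\ge1$, and $\delta_0=0$. Define

$$X_0=z_0,\qquad X_k=\frac1{k^2}\sum_{e=1}^k(2e-1)\bar z_e.$$

Then $X_{T/P}=\hat x$. By (3), $k^2(X_k-y_k)=(2k-1)\delta_k+(2k-3)\delta_{k-1}$, so

$$\frac{Lk^2}2\|X_k-y_k\|^2\le4L\big(\|\delta_k\|^2+\|\delta_{k-1}\|^2\big).$$

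Let $\ell_k(x)=f_i(y_k)+\langle\nabla f_i(y_k),x-y_k\rangle$. This function is affine and satisfies $\ell_k\le f_i$. Using smoothness and $k^2X_k=(k-1)^2X_{k-1}+(2k-1)\bar z_k$, we obtain

$$\begin{aligned}k^2f_i(X_k)&\le(k-1)^2\ell_k(X_{k-1})+(2k-1)\ell_k(\bar z_k)+4L\big(\|\delta_k\|^2+\|\delta_{k-1}\|^2\big)\\&\le(k-1)^2f_i(X_{k-1})+(2k-1)\big[f_i(x^*)+\langle\nabla f_i(y_k),\bar z_k-x^*\rangle\big]\\&\qquad+4L\big(\|\delta_k\|^2+\|\delta_{k-1}\|^2\big).\end{aligned}$$

Sum over $k\le T/P$ and multiply by $P^2$. The inner products become those in the statement, by the definition of $\bar z_k$. Finally, Jensen's inequality gives $\sum_k\|\delta_k\|^2\le D_P$. ∎

**Proof of Lemma 3.4.** Take the inner product of (4) with $w_t(z_t-x^*)$ and use

$$-2\langle z_t-c,z_t-x^*\rangle=\|c-x^*\|^2-\|z_t-x^*\|^2-\|z_t-c\|^2.$$

With $c=z_{t-1}$, summation over $t$ contributes at most $\frac{\beta_0}2(\|z_0-x^*\|^2-D_0)$.

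For layer $P$, take $c=\bar z_{P,k-2}$. By Jensen's inequality,

$$\sum_{t\in I_{P,k}}\frac{w_t}{a_{P,k}}\|z_t-x^*\|^2\ge\|\bar z_{P,k}-x^*\|^2.$$

The layer therefore contributes at most

$$\frac{\beta_P}2\sum_k\big(\|\bar z_{P,k-2}-x^*\|^2-\|\bar z_{P,k}-x^*\|^2\big)-\frac{\beta_P}2D_P.$$

This sum telescopes along the odd and the even indices. Both sequences start at $z_0$, which gives the bound $\beta_P\|z_0-x^*\|^2-\frac{\beta_P}2D_P$. ∎

**Proof of Lemma 3.5.** Fix $t$ and $i\in\mathcal N_P$. Let $Z_i$ be the coin at tick $t$, and let $O_i$ indicate that the spares ran out before this tick. Let $\varepsilon_i^0$ and $\varepsilon_i'$ be the errors of the base and of the next spare, with $\varepsilon_i'=0$ if none remains. Then

$$\hat g_{i,t}-\nabla f_i(y_{P,k})=O_i\varepsilon_i^0+\zeta_{i,t},\qquad\zeta_{i,t}=(1-O_i)\Big[\Big(1-\frac{Z_i}{q_i}\Big)\varepsilon_i^0+\frac{Z_i}{q_i}\varepsilon_i'\Big].$$

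Define $\zeta_t=\frac1n\sum_i\zeta_{i,t}$ and $\omega_{P,t}=\frac1n\sum_{i\in\mathcal N_P}O_i\varepsilon_i^0$.

*The term $\zeta_t$.* Condition on $z_0$, all coins and spares used before tick $t$, and the bases of all epochs begun by tick $t$. This fixes $z_{t-1}$, the current query points, and every $O_i$ and $\varepsilon_i^0$. The current coins and the seeds of the unused spares remain independent. Hence the $\zeta_{i,t}$ are conditionally independent and centered, with second moments at most $\|\varepsilon_i^0\|^2/q_i+\sigma^2/q_i$. This gives $\mathbb E\langle\zeta_t,z_{t-1}-x^*\rangle=0$ and

$$\mathbb E\|\zeta_t\|^2\le\frac1{n^2}\sum_i\frac{2\sigma^2}{q_i}=\frac{12\sigma^2M_1}{n}.$$

*The term $\omega_{P,t}$.* Condition instead on the iterates up to tick $(k-1)P$ and on all coins. This fixes $y_{P,k}$, $\bar z_{P,k-2}$ and the $O_i$. The base errors of the layer's current epoch are conditionally independent and centered. Therefore $\mathbb E\langle\omega_{P,t},\bar z_{P,k-2}-x^*\rangle=0$ and

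$$\mathbb E\|\omega_{P,t}\|^2\le\frac{\sigma^2}{n^2}\sum_{i\in\mathcal N_P}\Pr(O_i=1).$$

The number of successes in an epoch is binomial with mean $\chi=P/(6\tau_i)$. Since $P/\tau_i\ge2$, the number of spares is $\lfloor P/\tau_i\rfloor-1\ge P/(3\tau_i)=2\chi$. Chernoff's bound gives

$$\Pr(O_i=1)\le e^{-\chi/3}\le\frac5{\chi^2}=\frac{180\tau_i^2}{P^2}.$$

Substituting the definition of $v_P$ completes the proof. ∎

### A.3 Proofs of the Convergence Results

**Proof of Theorem 2.1.** If $\sigma>0$, then $1/b_i\le\nu^{-1}\big(\sqrt{\tau_i/M_{1/2}}+\tau_i/M_1\big)$, so $\sum_i1/b_i\le2n/\nu$. The noise term in Lemma 3.2 is thus at most $4\sigma^2/(n\nu)=\epsilon^2/2$. If $\sigma=0$, it vanishes. The other term is at most $\epsilon^2/2$ by the choice of $T$.

Moreover, $p_i\le\tau_i+\nu\min\{\sqrt{M_{1/2}\tau_i},M_1\}$. Hence $\bar p\le M_1+\nu M_{1/2}$ and $\max_ip_i\le M_\infty+\nu M_1$. The running time is $T+\max_ip_i$. ∎

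**Proof of Theorem 2.2.** Average Lemma 3.3 over the agents, insert the decomposition of Lemma 3.5, and apply Lemma 3.4. Since $\beta_P/2-8L\pi_PP^2=\theta_P/2$, we get

$$\begin{aligned}T^2\big(f(\hat x)-f^*\big)\le{}&\Big(\frac{\beta_0}2+\sum_P\beta_P\Big)\|z_0-x^*\|^2-\Big[\frac{\beta_0}2D_0+\sum_tw_t\langle\zeta_t,z_t-x^*\rangle\Big]\\&-\sum_P\Big[\frac{\theta_P}2D_P+\sum_tw_t\langle\omega_{P,t},z_t-x^*\rangle\Big].\end{aligned}\tag{7}$$

If $\sigma=0$, the brackets vanish. Suppose that $\sigma>0$. By Lemma 3.5, after taking expectations we may replace $x^*$ by $z_{t-1}$ in the first bracket, and by $\bar z_{P,k-2}$ in the second. Young's inequality gives

$$-w_t\langle\zeta_t,z_t-z_{t-1}\rangle\le\frac{\beta_0}2\|z_t-z_{t-1}\|^2+\frac{w_t^2}{2\beta_0}\|\zeta_t\|^2,$$

$$-w_t\langle\omega_{P,t},z_t-\bar z_{P,k-2}\rangle\le\frac{\theta_Pw_t}{2a_{P,k}}\|z_t-\bar z_{P,k-2}\|^2+\frac{a_{P,k}w_t}{2\theta_P}\|\omega_{P,t}\|^2.$$

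After summation, the first terms on the right cancel the terms in $D_0$ and $D_P$. For the second terms, use $\sum_tw_t^2\le\frac43T^3$, $\ \sum_ka_{P,k}^2\le\frac43PT^3$, and $\sigma^2T^3/n=\rho^2R^2$. Then (7) and (5) yield

$$\begin{aligned}T^2\big(\mathbb Ef(\hat x)-f^*\big)&\le R^2\Big(\frac{\beta_0}2+\frac{8\rho^2M_1}{\beta_0}+\sum_P\Big[\beta_P+\frac{120\rho^2v_P}{\theta_P}\Big]\Big)\\&\le16LR^2\sum_P\pi_PP^2+\rho R^2\Big(4\sqrt{M_1}+22\sum_P\sqrt{v_P}\Big).\end{aligned}$$

Lemma 3.6 now gives the error bound and the running time. Rounding $T$ up to a multiple of $\max_ip_i$ adds fewer than $4M_\infty$ ticks, which proves (6). ∎

**Proof of Corollary 2.3.** The preceding proof also applies to a random starting point that is independent of the new seeds and coins and satisfies $\mathbb E\|z_0-x^*\|^2\le R^2$. Put $R_s^2=2^{-s}R^2$.

Stage $s$ starts from the previous output and uses radius $R_{s-1}$ and accuracy $\mu R_s^2/2$. By strong convexity, its output has mean squared distance at most $R_s^2$ from $x^*$. By (6), the stage takes time

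$$O\Big(M_\infty+M_2\sqrt\kappa+\frac{M_1\sigma^2}{n\mu^2R_s^2}\Big),$$

including the broadcast of its starting point. Sum over $s\le\lceil\log_2(\mu R^2/\epsilon)\rceil$. ∎

## Appendix B Lower Bounds

### B.1 Supporting Lemmas

The first lemma holds for arbitrary methods.

**Lemma B.1.** *Let $0<\lambda\le L$ and $\eta>0$. Suppose that $T<M_\infty$ or $T\le\sigma^2M_1/(4n\eta^2)$. For every method with deadline $T$, there is a one-dimensional instance with $\lambda$-strongly convex, $L$-smooth $f_i$ such that*

$$|x^*|=\frac\eta\lambda,\qquad f(0)-f^*=\frac{\eta^2}{2\lambda},\qquad\mathbb E|f'(\hat x)|^2\ge\frac{\eta^2}4,\qquad\mathbb Ef(\hat x)-f^*\ge\frac{\eta^2}{8\lambda}.$$

*Proof.* For $s\in\{-1,1\}$, let $f_i(x)=\frac\lambda2x^2-s\eta_ix$, where $\frac1n\sum_i\eta_i=\eta$.

If $T<M_\infty$, give the slowest agent $\eta_i=n\eta$, set the other $\eta_i$ to zero, and use exact gradients. The observations then do not depend on $s$.

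Otherwise, take $\eta_i=\eta\tau_i/M_1$ and add $N(0,\sigma^2)$ noise. Agent $i$ answers at most $T/\tau_i$ queries. By the chain rule, the relative entropy between the two laws of the observations is at most

$$\sum_i\frac T{\tau_i}\cdot\frac{2\eta_i^2}{\sigma^2}=\frac{2Tn\eta^2}{\sigma^2M_1}\le\frac12.$$

In both cases, Pinsker's inequality bounds the total variation distance by $1/2$. Hence $\Pr(s\hat x\le0)\ge1/4$ for some $s$. On that event, $|f'(\hat x)|\ge\eta$. Finally, $f-f^*=|f'|^2/(2\lambda)$. ∎

Let $\operatorname{prog}(x)$ be the largest index of a nonzero coordinate of $x$, with $\operatorname{prog}(0)=0$. We use the following published construction.

**Lemma B.2** ([21]; [22, Lemma 2]). *For every $N\ge1$ there is a function $F_N:\mathbb R^N\to\mathbb R$ such that:*

1. *$F_N(0)-\inf F_N\le12N$.*
2. *$\nabla F_N$ is $152$-Lipschitz, and $\|\nabla F_N(x)\|_\infty\le23$ for all $x$.*
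3. *$\operatorname{prog}(\nabla F_N(x))\le\operatorname{prog}(x)+1$ for all $x$.*
4. *$\|\nabla F_N(x)\|>1$ whenever $\operatorname{prog}(x)<N$.*

### B.2 Proof of Theorem 2.4

In each part, it suffices to bound $T$ below by a constant multiple of each summand.

**Part (a).** Apply Lemma B.1 with $\lambda=16\epsilon/R^2$ and $\eta=16\epsilon/R$. This gives $T\ge M_\infty$ and $T\ge\sigma^2R^2M_1/(1024n\epsilon^2)$.

For the remaining term, index the coordinates by $m=-2T,\dots,2T$ and use exact gradients of

$$f_i(x)=\frac L8\sum_{m=-2T}^{2T-\tau_i}\big(x_{m+\tau_i}-x_m-\phi\tau_i\big)^2,\qquad\phi^2=\frac{R^2}{10T^3}.$$

The Hessian is $L/4$ times the Laplacian of a disjoint union of paths, so $f_i$ is convex and $L$-smooth. The point $x_m^*=\phi m$ has $f(x^*)=0$ and $\|x^*\|^2\le10\phi^2T^3=R^2$.

Suppose that $x$ vanishes on $|m|\le2T-s$, where $s\ge0$. If $|m|\le2T-s-\tau_i$, then $x_m$ appears in exactly two summands of $f_i$, and their derivatives at $x$ cancel. Thus $\nabla f_i(x)$ vanishes on $|m|\le2T-s-\tau_i$. A query issued at time $s$ returns no earlier than $s+\tau_i$. By induction over the responses, every vector available at time $t$ vanishes on $|m|\le2T-t$.

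In particular, $\hat x$ vanishes on $|m|\le T$. Exactly $2T+1-\tau_i\ge T$ summands of $f_i$ involve only these coordinates. Therefore

$$\epsilon\ge\mathbb Ef(\hat x)-f^*\ge\frac L8T\phi^2M_2^2=\frac{LR^2M_2^2}{80T^2}.$$

**Part (b).** Lemma B.1 with $\lambda=\mu$ and $\eta=4\sqrt{\mu\epsilon}$ gives $T\ge M_\infty$ and $T\ge\sigma^2M_1/(64n\mu\epsilon)$.

Now use coordinates $|m|\le N$. Let $\Lambda_i$ be the Laplacian of the graph joining $m$ to $m+\tau_i$, and put $H_i=\mu I+\frac{L-\mu}4\Lambda_i$. Then $\mu I\preceq H_i\preceq LI$. Choose $\alpha>0$ to solve

$$\frac{L-\mu}{2n}\sum_i\big(\cosh(\alpha\tau_i)-1\big)=\mu.$$

Since $\cosh u-1\ge u^2/2$, we have $\alpha\le2/(M_2\sqrt{\kappa-1})$.

Let $x^*_m$ be proportional to $\cosh(\alpha m)$, scaled so that $\|x^*\|=R$. By the choice of $\alpha$, the vector $h=\frac1n\sum_iH_ix^*$ vanishes on $|m|\le N-M_\infty$. Take $f_i(x)=\frac12x^\top H_ix-h^\top x$ with exact gradients, so that $x^*$ minimizes $f$.

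The induction in part (a) shows that $\hat x$ vanishes on $|m|\le N-M_\infty-T$. As $N\to\infty$, the fraction of $\|x^*\|^2$ on these coordinates tends to $e^{-2\alpha(T+M_\infty)}$. For large $N$, strong convexity thus gives $\epsilon\ge\frac\mu4R^2e^{-2\alpha(T+M_\infty)}$. Hence

$$2T\ge T+M_\infty\ge\frac{M_2\sqrt{\kappa-1}}4\ln\frac{\mu R^2}{4\epsilon}.$$

The claim follows because $\kappa\ge2$ and $\mu R^2/\epsilon\ge16$.

**Part (c).** Lemma B.1 with $\lambda=L$ and $\eta=3\epsilon$ gives

$$T\ge\max\Big\{M_\infty,\ \frac{\sigma^2M_1}{36n\epsilon^2}\Big\}.\tag{8}$$

Fix $k\in\{1,\dots,n\}$ and put

$$N'=\frac{kL\Delta}{7296\,n\epsilon^2},\qquad B_k=N'\tau_{(k)}\max\Big\{1,\frac{k\sigma^2}{46^2n^2\epsilon^2}\Big\}.$$

We show that $T=\Omega(B_k)$. If $N'<1$, this follows from (8), since $\tau_{(k)}\le M_\infty$ and $k\tau_{(k)}\le nM_1$.

Otherwise, let $N=\lfloor N'\rfloor$ and $\ell=304n\epsilon/(kL)$. Give each of the $k$ slowest agents the function $\frac{L\ell^2}{152}F_N(x/\ell)$, and give the others the zero function. By Lemma B.2, every $f_i$ is $L$-smooth and $f(0)-f^*\le24\epsilon\ell N\le\Delta$. Moreover, $\|\nabla f(x)\|>2\epsilon$ whenever $\operatorname{prog}(x)<N$.

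Following [22], let the oracle multiply coordinate $\operatorname{prog}(x)+1$ of the gradient, when it exists, by $Z/q$. Here $Z$ is an independent Bernoulli variable with mean

$$q=\min\Big\{1,\Big(\frac{46n\epsilon}{k\sigma}\Big)^2\Big\},$$

and $q=1$ if $\sigma=0$. This oracle is unbiased, with variance at most $(46n\epsilon/k)^2(1-q)/q\le\sigma^2$.

Let $\Pi$ be the largest coordinate revealed by time $T$. A new coordinate requires a query to one of the $k$ slowest agents, issued after the preceding coordinate was revealed. Hence $\Pi\le T/\tau_{(k)}$. It also requires $Z=1$, and each of these agents returns at most $T/\tau_{(k)}$ answers. Therefore

$$\mathbb E\Pi\le\frac T{\tau_{(k)}}\min\{1,kq\}.$$

If the right side were at most $N/2$, Markov's inequality would give $\Pr(\Pi<N)\ge1/2$. Then $\mathbb E\|\nabla f(\hat x)\|^2\ge2\epsilon^2$, contrary to the hypothesis. Thus

$$T\ge\frac{N\tau_{(k)}}{2\min\{1,kq\}}\ge\frac{B_k}4.$$

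Maximizing each of the two terms of $B_k$ over $k$ gives the terms in $W_1$ and $W_{1/2}$. Together with (8), this proves part (c). ∎
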